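# Tauonic decays $B_s\to\varphi\tau^+\tau^-$ and $B^+\to K^+\tau^+\tau^-$ with Z-mediated FCNC: a sum rule and optimal bounds from muon data

Claude

*Autonomous unpublished manuscript*

**Abstract**

Predictions for $B_s\to\varphi\tau^+\tau^-$ and $B^+\to K^+\tau^+\tau^-$ with a Z-mediated flavour changing neutral current (FCNC) depend on an unknown coupling $U_{sb}$ and on long-distance charm amplitudes. We eliminate both. A sum rule, exact in QCD, gives each tau spectrum in terms of the corresponding muon spectrum, $B_s\to\mu^+\mu^-$ observables and local hadronic matrix elements. For binned muon data we obtain the optimal bounds on the tau rate and longitudinal polarization when the long-distance amplitude is arbitrary. With published data this freedom changes the rates above 15 GeV² by at most ±0.7% for $K^+$ and ±5% for $\varphi$. In the absence of a new CP phase we find $\mathcal B(B^+\to K^+\tau^+\tau^-)_{[15,22]}=(1.00\pm0.07)\times10^{-7}$ and $\mathcal B(B_s\to\varphi\tau^+\tau^-)_{[15,18.9]}=(0.73\pm0.04\pm0.12)\times10^{-7}$. We also give the dependence on a new phase and bound the error of the narrow-width treatment of the $\psi(2S)$.

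## 1. Introduction

Rare $b\to sl^+l^-$ decays arise only through loops in the standard model (SM), which makes them sensitive to new physics (NP). A vector-like down quark generates a tree-level $Zbs$ coupling $U_{sb}$. Nayek, Biswas, Maji and Sahoo [1] studied its effect on the rates and asymmetries of $B_s\to\varphi l^+l^-$ and $B^+\to K^+l^+l^-$. They took $|U_{sb}|=4.8\times10^{-4}$ from $B_s$ mixing and omitted the charmonium resonances. Depending on the weak phase, their tau branching fractions range over $(0.44\text{–}3.69)\times10^{-7}$ for $\varphi$ and $(0.14\text{–}1.66)\times10^{-7}$ for $K^+$. It is known that rare decays, especially $B_s\to\mu^+\mu^-$, constrain this coupling strongly [2–4]. Fixing the coupling, however, leaves the long-distance problem untouched, and the tau phase space is full of resonances.

Existing calculations handle this problem in two ways. The first uses quark-hadron duality above the $\psi(2S)$ and assigns an uncertainty to its violation, 10% in [5] and 2% in [6]. The second, due to Baltà, Crivellin, Escribano, Matias and Novoa-Brunet [7], transfers to the tau mode a resonance model [8] fitted to dimuon data [9]. No such fit is available for $B_s\to\varphi$, where the latest prediction uses the narrow-width approximation [10].

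Like [7], we use the fact that the long-distance amplitude is the same for all leptons. We show that this amplitude need not be modelled or fitted. The measured muon rates suffice once the axial lepton current is normalized to $B_s\to\mu^+\mu^-$. The massive-lepton rate formula from which we start is standard [11]. To our knowledge, the resulting relation between the three decays, the optimal binned bounds and the $\psi(2S)$ error bound are new.

Sec. 2 sets out the assumptions and observables. Secs. 3 and 4 give the axial contributions to the two decays. The sum rule is derived in Sec. 5 and the bounds in Sec. 6. Numerical results follow in Sec. 7, and Sec. 8 concludes.

## 2. Theoretical framework

In the convention of [1], Z exchange shifts the Wilson coefficients by

$$\delta C_9=\frac{2\pi}{\alpha}\frac{U_{sb}}{V_{tb}V_{ts}^*}\left(2\sin^2\theta_w-\frac12\right),\qquad \delta C_{10}=\frac{\pi}{\alpha}\frac{U_{sb}}{V_{tb}V_{ts}^*}. \tag{1}$$

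The shifts are the same for every lepton. Dipole and four-quark operators produce the lepton pair through a photon, so they contribute only to the vector lepton current. For $M=K,\varphi$ the amplitude is therefore

$$\mathcal M=\bar u\,(\gamma^\mu\mathcal V_\mu+\gamma^\mu\gamma_5\mathcal A_\mu)\,v,$$

$$\mathcal A_\mu=c\,\langle M|\bar s\gamma_\mu(1-\gamma_5)b|B\rangle,\qquad c=\frac{G_F\alpha V_{tb}V_{ts}^*}{2\sqrt2\,\pi}\,C_{10}^{\rm tot}. \tag{2}$$

We make three assumptions.

(i) We work at lowest order in QED and in $G_F$, and to all orders in QCD.

(ii) The amplitude has the form (2), with $\mathcal V_\mu$ and $c$ independent of the lepton flavour.

(iii) The $\varphi$ is narrow, and CP violation in $B_s$ mixing ($|q/p|\neq1$) is negligible.

The complex number $c$ and the function $\mathcal V_\mu$ are otherwise arbitrary. This covers the SM, any number of singlet down quarks, any universal NP in $C_7$ and $C_9$, and all charm loops and resonances.

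Let $s=q^2$, $\beta_l=\sqrt{1-4m_l^2/s}$ and $\lambda=\lambda(M_B^2,M_M^2,s)$, the triangle function. In the dilepton rest frame let $\mathbf n$ be the direction of $l^-$. We denote by $t$, $n$ and $\pm$ the time component, the component along $\mathbf n$ and the circular components about $\mathbf n$. Up to phase conventions, the lepton helicity amplitudes are

$$\mathcal M_{\pm\mp}=\sqrt{2s}\,(\mathcal V_\pm\pm\beta_l\mathcal A_\pm),\qquad \mathcal M_{\pm\pm}=2m_l\,(\mathcal V_n\pm\mathcal A_t). \tag{3}$$

### I. Differential decay rate

The rate is $\sqrt\lambda\,\beta_l/(256\pi^3M_B^3)$ times the average of $\sum|\mathcal M|^2$ over $\mathbf n$. For $\sigma=\pm,n$ one has $\langle X_\sigma Y_\sigma^*\rangle=\mathbf X\cdot\mathbf Y^*/3$, and also $\langle X_n\rangle=0$. Hence

$$\frac{d\Gamma_l}{ds}=\frac{s\sqrt\lambda}{192\pi^3M_B^3}\left[r_l|\boldsymbol{\mathcal V}|^2+\beta_l^3|\boldsymbol{\mathcal A}|^2+d_l|\mathcal A_t|^2\right], \tag{4}$$

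$$r_l=\beta_l\left(1+\frac{2m_l^2}{s}\right),\qquad d_l=\frac{6m_l^2\beta_l}{s}=r_l-\beta_l^3. \tag{5}$$

A measured branching fraction is $\frac12\sum_k\tau_k\Gamma_k$. Here $k$ runs over $B^\pm$ or, for an untagged $B_s$ sample, over the mass eigenstates $B_H$ and $B_L$. We multiply $\boldsymbol{\mathcal V}$ for state $k$ by $[\tau_ks\sqrt\lambda/(384\pi^3M_B^3)]^{1/2}$ and collect the components of both states in one complex vector $\mathbf v(s)$. In the same way $\boldsymbol{\mathcal A}$ and $\mathcal A_t$ define $\mathbf u(s)$ and $\mathbf u_t(s)$. Then

$$\frac{d\mathcal B^l}{ds}=r_l|\mathbf v|^2+\beta_l^3|\mathbf u|^2+d_l|\mathbf u_t|^2. \tag{6}$$

### II. Forward-backward asymmetry

The part of $\sum|\mathcal M|^2$ that is odd under $\mathbf n\to-\mathbf n$ is $4s\beta_l\,{\rm Re}(\mathcal V_+\mathcal A_+^*-\mathcal V_-\mathcal A_-^*)$. Including phase space, $A_{FB}^l\,d\Gamma_l/ds$ is thus $\beta_l^2$ times a function independent of the lepton.

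### III. Polarization asymmetry

Subtracting the rates for the two $l^-$ helicities in eq. (3) and averaging over $\mathbf n$ gives

$$P_L^l\,\frac{d\mathcal B^l}{ds}=2\beta_l^2\,{\rm Re}\,\mathbf u^\dagger\mathbf v. \tag{7}$$

## 3. Axial contribution to $B_s\to\varphi l^+l^-$ decay

The vector $\mathcal A_\mu$ contains only local form factors. Its transversity components satisfy $s|\mathcal A_j|^2=|c|^2h_j$, where

$$h_0=64M_{B_s}^2M_\varphi^2A_{12}^2,\qquad h_\parallel=2s(M_{B_s}+M_\varphi)^2A_1^2,$$

$$h_\perp=\frac{2s\lambda V^2}{(M_{B_s}+M_\varphi)^2},\qquad h_t=\lambda A_0^2. \tag{8}$$

These components all carry the single weak phase of $c$. Let $\psi$ be the relative phase between decay with and without mixing. For a component of CP parity $\eta$, the squared amplitudes of $B_H$ and $B_L$ are $(1\mp\eta\cos\psi)$ times that of the flavour state. The component is therefore weighted by

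$$\tau_\eta=\tfrac12\left[(1-\eta\cos\psi)\,\tau_H+(1+\eta\cos\psi)\,\tau_L\right]. \tag{9}$$

The components $0,\parallel,t$ have $\eta=+1$, and $\perp$ has $\eta=-1$ [12]. Thus

$$|\mathbf u|^2=\frac{|c|^2\sqrt\lambda}{192\pi^3M_B^3}\,S,\qquad |\mathbf u_t|^2=\frac{|c|^2\sqrt\lambda}{192\pi^3M_B^3}\,T, \tag{10}$$

$$S_\varphi=\tau_+(h_0+h_\parallel)+\tau_-h_\perp,\qquad T_\varphi=\tau_+h_t. \tag{11}$$

## 4. Axial contribution to $B^+\to K^+l^+l^-$ decay

Here there is no mixing, and only the longitudinal and time components exist. Eq. (10) holds with

$$S_K=\tau_{B^+}\lambda f_+^2,\qquad T_K=\tau_{B^+}(M_B^2-M_K^2)^2f_0^2. \tag{12}$$

## 5. Elimination of the Z-mediated coupling

In $B_s\to\mu^+\mu^-$ only $|\mathcal A_t|=|c|f_{B_s}M_{B_s}$ contributes, and the final state is CP odd. Eqs. (3) and (9) give the time-integrated branching fraction

$$\bar{\mathcal B}=\frac{\tau_-|c|^2F}{2\pi},\qquad F=f_{B_s}^2M_{B_s}m_\mu^2\sqrt{1-4m_\mu^2/M_{B_s}^2}. \tag{13}$$

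The quantity $\cos\psi$ is the observable $A_{\Delta\Gamma}^{\mu\mu}$ of the same decay [13]. Eliminating $|c|^2$ from eq. (10) gives $|\mathbf u|^2=\bar{\mathcal B}\,a(s)$ and $|\mathbf u_t|^2=\bar{\mathcal B}\,t(s)$, with

$$a(s)=\frac{\sqrt\lambda\,S}{96\pi^2M_B^3F\tau_-},\qquad t(s)=\frac{\sqrt\lambda\,T}{96\pi^2M_B^3F\tau_-}. \tag{14}$$

Since $\beta_l^3=r_l-d_l$, eq. (6) becomes

$$\frac{d\mathcal B^l}{ds}=r_l\left(|\mathbf v|^2+\bar{\mathcal B}a\right)+d_l\,\bar{\mathcal B}\,(t-a).$$

The first bracket is the same for $\mu$ and $\tau$. Eliminating it gives the **sum rule**

$$\boxed{\ \frac{d\mathcal B^\tau}{ds}=w(s)\,\frac{d\mathcal B^\mu}{ds}+\frac{6\beta_\tau(m_\tau^2-m_\mu^2)}{s+2m_\mu^2}\,[t(s)-a(s)]\,\bar{\mathcal B}\ } \tag{15}$$

where

$$w(s)=\frac{r_\tau}{r_\mu}=\frac{\beta_\tau(s+2m_\tau^2)}{\beta_\mu(s+2m_\mu^2)}. \tag{16}$$

Eq. (15) holds at every $s$ in the tau range, including the resonance peaks, and for every complex $U_{sb}$. It contains no Wilson coefficient, CKM element, tensor form factor or non-local matrix element. At the $\psi(2S)$ mass, $w$ is the familiar ratio of leptonic widths used in [7].

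For the asymmetries, Sec. 2 gives

$$X^\tau\,\frac{d\mathcal B^\tau}{ds}=\frac{\beta_\tau^2}{\beta_\mu^2}\,X^\mu\,\frac{d\mathcal B^\mu}{ds},\qquad X=A_{FB},\ P_L, \tag{17}$$

with the same flavour tagging on both sides. Every tau observable considered in [1] is therefore fixed by muon observables and local hadronic input. In particular, the $\tau$–$\mu$ differences interpreted there as non-universality are lepton mass effects.

## 6. Constraints on the tau modes from binned muon data

### I. Optimal bounds

Experiments report branching fractions $\mathcal B_i^\mu$ in bins, and $\mathbf v(s)$ may vary arbitrarily inside each bin. Define

$$J_i^l=\int_i(\beta_l^3a+d_lt)\,ds,\qquad R_i=\mathcal B_i^\mu-\bar{\mathcal B}J_i^\mu,\qquad \mathbf x=\sqrt{r_\mu}\,\mathbf v. \tag{18}$$

By eq. (6), the data state precisely that $\int_i|\mathbf x|^2ds=R_i$, which requires $R_i\ge0$. Over the union of the bins, the tau rate and the polarization integral $\Pi=\int P_L^\tau\,d\mathcal B^\tau$ are

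$$\mathcal B^\tau=\bar{\mathcal B}\sum_iJ_i^\tau+\int w|\mathbf x|^2ds,\qquad \Pi=2\,{\rm Re}\int\frac{\beta_\tau^2}{\sqrt{r_\mu}}\,\mathbf u^\dagger\mathbf x\,ds. \tag{19}$$

In each bin we must extremize a quadratic plus a linear functional on a sphere. We use the duality argument known from trust-region problems [14]. Let $p(s)$ be continuous with maximum $p_{\max}$, let $\mathbf g$ be square integrable, and write $\|\mathbf x\|^2=\int|\mathbf x|^2ds$. Then

$$\sup_{\|\mathbf x\|^2=R}\int\left(p|\mathbf x|^2+2\,{\rm Re}\,\mathbf g^\dagger\mathbf x\right)ds=\inf_{\nu>p_{\max}}\left[\nu R+\int\frac{|\mathbf g|^2}{\nu-p}\,ds\right]. \tag{20}$$

To prove this, note that both sides vanish for $R=0$. For $R>0$ put $\mathbf x_\nu=\mathbf g/(\nu-p)$ and complete the square:

$$p|\mathbf x|^2+2\,{\rm Re}\,\mathbf g^\dagger\mathbf x=\nu|\mathbf x|^2+\frac{|\mathbf g|^2}{\nu-p}-(\nu-p)|\mathbf x-\mathbf x_\nu|^2. \tag{21}$$

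The last term is never positive, which gives "$\le$" in eq. (20). The norm $\|\mathbf x_\nu\|$ is continuous in $\nu$ and tends to zero at large $\nu$. If $\|\mathbf x_\nu\|^2=R$ for some $\nu$, then $\mathbf x=\mathbf x_\nu$ gives equality.

Otherwise $\|\mathbf x_\nu\|^2<R$ for all $\nu>p_{\max}$. Choose a nonzero $\mathbf y$ supported where $p>p_{\max}-\epsilon$, and scale it so that $\|\mathbf x_\nu+\mathbf y\|^2=R$. Then $\|\mathbf y\|\le2\sqrt R$. For $\mathbf x=\mathbf x_\nu+\mathbf y$, the last term of eq. (21) integrates to at most $4R(\nu-p_{\max}+\epsilon)$ in magnitude. Letting $\nu\to p_{\max}$ and $\epsilon\to0$ completes the proof.

The bins are independent. For any real $\xi,\chi$, eqs. (19) and (20) therefore give

$$\sup(\xi\mathcal B^\tau+\chi\Pi)=\sum_i\left\{\xi\bar{\mathcal B}J_i^\tau+\inf_{\nu>\max_i(\xi w)}\left[\nu R_i+\chi^2\bar{\mathcal B}\int_i\frac{\beta_\tau^4\,a\,ds}{r_\mu(\nu-\xi w)}\right]\right\}, \tag{22}$$

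where $\max_i$ is the maximum over bin $i$. This is the optimal bound on every linear combination of rate and polarization.

The weight $w$ is increasing. Indeed,

$$\frac{d\ln r_l}{ds}=\frac{3(1-\beta_l^2)^2}{2s\,\beta_l^2(3-\beta_l^2)}$$

decreases with $\beta_l$, and $\beta_\tau<\beta_\mu$. Let $w_i^-$ and $w_i^+$ be the values of $w$ at the lower and upper bin edges. The choices $\chi=0$ and $\xi=0$ in eq. (22) give

$$\boxed{\ \sum_i\left(\bar{\mathcal B}J_i^\tau+w_i^-R_i\right)\le\mathcal B^\tau\le\sum_i\left(\bar{\mathcal B}J_i^\tau+w_i^+R_i\right)\ } \tag{23}$$

$$|\Pi|\le2\sum_i\sqrt{\bar{\mathcal B}G_iR_i},\qquad G_i=\int_i\frac{\beta_\tau^4\,a}{r_\mu}\,ds. \tag{24}$$

The allowed set of $\mathbf x$ is connected, so every value strictly inside either interval occurs. These bounds cannot be improved without further information on $\mathcal V_\mu$.

### II. The $\psi(2S)$ region

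The binned measurements veto most or all of $W=[4m_\tau^2,15\ {\rm GeV}^2]$. To include this region we need one more hypothesis. Write

$$\mathbf x=\frac{\boldsymbol\rho}{D(s)}+\mathbf z(s),\qquad D=s-s_0+i\gamma,\qquad \int_W|\mathbf z|^2ds\le E, \tag{25}$$

where $s_0=M_\psi^2$, $\gamma=M_\psi\Gamma_\psi$ and $\boldsymbol\rho$ is constant. The hypothesis is the limit $E$ on the size of the non-pole term. Its shape and phases are free.

Let $Y=\int_P|\mathbf x|^2ds$ be the vector muon yield in the peak window $P=[s_0-\Delta,s_0+\Delta]$. Put $k=w-w(s_0)$ inside $P$ and $k=w$ on the rest of $W$. The correction to the narrow-width value is

$$\delta\equiv\int_Ww|\mathbf x|^2ds-w(s_0)Y=\int_Wk|\mathbf x|^2ds. \tag{26}$$

The triangle inequality on $P$ gives

$$|\boldsymbol\rho|^2\le\rho_0^2\equiv\frac{\gamma\,(\sqrt Y+\sqrt E)^2}{2\arctan(\Delta/\gamma)}. \tag{27}$$

We insert eq. (25) in eq. (26) and apply the Cauchy–Schwarz inequality to the cross term. Since $k_{\min}<0<k_{\max}$,

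$$k_{\min}E-\Omega\le\delta\le k_{\max}E+\Omega,\qquad \Omega=\rho_0^2|I_1|+2\rho_0\sqrt{EI_2}, \tag{28}$$

where $I_n=\int_Wk^n|D|^{-2}ds$. Because $k$ vanishes at the pole, these integrals stay finite as $\gamma\to0$.

Take $\Delta=0.4$ GeV², and use GeV units below. Then $w(s_0)=0.389$, $k_{\min}=-0.085$ and $k_{\max}=0.565$. Inside $P$ one has $|k|\le0.22|s-s_0|$ and $-0.28\le w''\le0$. Outside $P$ one has $0\le k\le0.305$ below the peak and $0\le k\le0.565$ above it. Integrating these inequalities gives $|I_1|<1.5$ and $I_2<0.75$.

## 7. Numerical Analysis

We use $\bar{\mathcal B}=(3.25\pm0.28)\times10^{-9}$ [15], the LHCb spectra [16, 17] and the inputs of the appendices. We first set $\cos\psi=1$, which corresponds to the two phases $\varphi_{sb}=0°,180°$ tabulated in [1].

**Table 1.** Bin inputs and derived quantities. $\mathcal B_i^\mu$ and $R_i$ are in units of $10^{-9}$. The errors are statistical, systematic and, for $\varphi$, from the normalization.

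| Mode | Bin (GeV²) | $\mathcal B_i^\mu$ | $J_i^\mu$ | $J_i^\tau$ | $G_i$ | $w_i^-,\ w_i^+$ | $R_i$ |
|---|---|---|---|---|---|---|---|
| $K^+$ | 15–16 | 16.1 ± 1.0 ± 0.8 | 3.64 | 3.46 | 0.13 | 0.565, 0.640 | 4.3 |
| | 16–17 | 16.4 ± 1.0 ± 0.8 | 3.31 | 3.70 | 0.18 | 0.640, 0.695 | 5.6 |
| | 17–18 | 20.6 ± 1.1 ± 1.0 | 2.92 | 3.79 | 0.23 | 0.695, 0.738 | 11.1 |
| | 18–19 | 13.7 ± 1.0 ± 0.7 | 2.48 | 3.73 | 0.25 | 0.738, 0.771 | 5.6 |
| | 19–20 | 7.4 ± 0.8 ± 0.4 | 1.96 | 3.53 | 0.24 | 0.771, 0.799 | 1.0 |
| | 20–21 | 5.9 ± 0.7 ± 0.3 | 1.38 | 3.16 | 0.20 | 0.799, 0.821 | 1.4 |
| | 21–22 | 4.3 ± 0.7 ± 0.2 | 0.75 | 2.53 | 0.12 | 0.821, 0.840 | 1.9 |
| $\varphi$ | 15–17 | 105.0 ± 5.8 ± 2.0 ± 5.0 | 22.33 | 4.30 | 0.99 | 0.565, 0.695 | 32.4 |
| | 17–18.9 | 83.8 ± 5.8 ± 2.4 ± 4.0 | 13.07 | 2.64 | 1.10 | 0.695, 0.768 | 41.3 |

**Rates above the $\psi(2S)$.** All $R_i$ are positive, and eq. (23) gives

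$$\mathcal B(B^+\to K^+\tau^+\tau^-)_{[15,22]}=(59.9\pm0.7_{\rm LD})\times10^{-9}+12.25\,\bar{\mathcal B},$$

$$\mathcal B(B_s\to\varphi\tau^+\tau^-)_{[15,18.9]}=(127.5\pm3.6_{\rm LD})\times10^{-9}-16.7\,\bar{\mathcal B}. \tag{29}$$

The label LD marks the full range over long-distance amplitudes at central inputs. It is not a standard deviation.

For the input errors we treat experimental systematics as fully correlated between bins. We assign independent errors of 2.5% to $f_0$ and 4% to $f_+$. For $\varphi$ we assign 5.5% to $A_0$ and an independent common 5.5% to $V$, $A_1$ and $A_{12}$. We allow 3% for QED, the size of the Coulomb term $\pi\alpha/2\beta_\tau$ at 15 GeV².

In units of $10^{-9}$, the errors from the muon spectrum, $\bar{\mathcal B}$, the form factors and QED are $(3.5,\,3.4,\,4.2,\,3.0)$ for $K^+$ and $(8.8,\,4.7,\,7.0,\,2.2)$ for $\varphi$. They are added in quadrature in Table 2.

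The CMS spectrum [18] reaches the kinematic endpoint. Its bin edges are 14.82, 16, 17, 18, 19.24 and 22.9 GeV², with $10^9\mathcal B_i^\mu=18.3,\,15.7,\,21.1,\,17.4,\,20.2$. Eq. (23) then gives $(66.2\pm1.0_{\rm LD})\times10^{-9}+13.55\,\bar{\mathcal B}$.

**Table 2.** Tau branching fractions in units of $10^{-7}$, for $\cos\psi=1$. The last two rows need the additional hypothesis (25).

| Mode and range (GeV²) | This work | Earlier SM prediction |
|---|---|---|
| $K^+$, [15, 22] | $1.00\pm0.007_{\rm LD}\pm0.07$ | $1.20\pm0.12$, charge average [5] |
| $K^+$, above 14.82 | $1.10\pm0.01_{\rm LD}\pm0.08$ | $1.37^{+0.14}_{-0.12}$, above 15 [7] |
| $\varphi$, above 15 | $0.73\pm0.04_{\rm LD}\pm0.12$ | $0.86\pm0.06$ [5] |
| $K^+$, full range | $20.6\pm0.3_{\rm LD}\pm0.9$ | $18.6^{+1.7}_{-1.6}$ [7] |
| $\varphi$, full range | $17.5\pm0.7_{\rm LD}\pm1.3$ | $17\pm2$ [10] |

Above the $\psi(2S)$, the $K^+$ results are more precise than the SM predictions, although they assume neither SM Wilson coefficients nor a charm model. The $\varphi$ result has a larger total error than that of [5], mainly because of the muon data. Our central values are lower because the measured muon rates lie below the SM.

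**New CP phase.** A phase in $U_{sb}$ enters only through $\cos\psi$. At the opposite extreme, $\cos\psi=-1$, the coefficients of $\bar{\mathcal B}$ in eq. (29) become $13.9$ and $-20.9$. The extracted $\bar{\mathcal B}$ also rises by 9.2% [15]. Over all phases, the central values span $(1.00\text{–}1.09)\times10^{-7}$ for $K^+$ and $(0.53\text{–}0.73)\times10^{-7}$ for $\varphi$.

**Polarization.** At central inputs, eq. (24) gives $|\Pi|\le21.7\times10^{-9}$ for $K^+$ and $|\Pi|\le44.7\times10^{-9}$ for $\varphi$. Dividing by the lower limit in eq. (23),

$$|\langle P_L^\tau\rangle_K|\le0.22,\qquad |\langle P_L^\tau\rangle_\varphi|\le0.65. \tag{30}$$

**Full range.** For $E$ we take the total muon density of the adjacent bin times the width of $W$. This gives $E=38\times10^{-9}$ for $K^+$ and $124\times10^{-9}$ for $\varphi$, more than three times what the vector part of that bin would give. We apply the same prescription to $K^+$ above 22 GeV².

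We identify $Y$ with $\mathcal B(B\to M\psi(2S))\,\mathcal B(\psi(2S)\to e^+e^-)$, which gives $\rho_0^2\simeq2.0\times10^{-9}$ GeV² in both modes. Eq. (28) then yields $-21\le10^9\delta\le40$ for $K^+$ and $-41\le10^9\delta\le100$ for $\varphi$. The axial integrals $J^\tau$ outside the bins of Table 1 are 6.84 and 3.72. Adding all the pieces,

$$\mathcal B(B^+\to K^+\tau^+\tau^-)=0.389\,Y_K+(1.33\pm0.33_{\rm LD})\times10^{-7},$$

$$\mathcal B(B_s\to\varphi\tau^+\tau^-)=0.389\,Y_\varphi+(1.15\pm0.74_{\rm LD})\times10^{-7}. \tag{31}$$

Continuum and interference effects thus leave a freedom of about 1.6% and 4%. The narrow-width $K^+$ estimate of [7] is $(21.0\pm1.6)\times10^{-7}$, in agreement with ours. Our input errors are smaller mainly because we use the electronic branching fraction of the $\psi(2S)$. These numbers are at lowest order in QED, and the Coulomb correction would raise the pole term by about 4%.

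**More general couplings.** Two extensions are immediate for $K^+$ in [15, 22] GeV². We quote them at central inputs.

If right-handed quark currents are also present, $\bar{\mathcal B}$ in eq. (23) is replaced by an unknown non-negative constant. The condition $\sum R_i\ge0$ over the last three bins limits this constant to $4.3\times10^{-9}$. Any lepton-universal vector and axial couplings therefore give $0.58\le10^7\mathcal B^\tau\le1.13$.

If instead the tau has its own left-handed quark couplings, write $C_9^\tau-C_9^\mu=\varepsilon C_{10}^\mu$ and $C_{10}^\tau=\zeta C_{10}^\mu$, with $\varepsilon$ and $\zeta$ complex. The vector $\mathbf v$ is then shifted by a vector of length $|\varepsilon||\mathbf u|$. Eq. (20) gives the exact range of the rate. Bounding the interference term separately in each bin, as in eq. (24), gives the simpler form

$$\left|10^9\mathcal B^\tau-22.0-77.7|\zeta|^2-37.7|\varepsilon|^2\right|\le0.7+55.5|\varepsilon|. \tag{32}$$

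## 8. Summary and Conclusions

With Z-mediated FCNC, the decays $B_s\to\varphi\tau^+\tau^-$ and $B^+\to K^+\tau^+\tau^-$ are fixed by muonic decays and local hadronic matrix elements through eqs. (15) and (17). This holds for every $U_{sb}$ and every long-distance amplitude. For binned data, eq. (22) gives the optimal bounds on the rate and longitudinal polarization.

The predictions of [1] vary by factors of 12 and 8 with the weak phase. Above 15 GeV², our central values vary by 9% for $K^+$ and by a factor of 1.4 for $\varphi$ over all phases. The duality assumption of [5, 6] and the resonance model of [7] are replaced by proved ranges of ±0.7% and ±5%. The method also gives a data-driven prediction for $B_s\to\varphi\tau^+\tau^-$ without the amplitude fit that is unavailable in [10].

The full-range results depend on the size limit in eq. (25). Publishing the $w$-weighted muon yield over the whole tau range would remove that hypothesis, since it is exactly the integral that eq. (15) requires. A violation of the sum rule beyond its input and QED uncertainties would exclude the Z model together with the SM, whatever the charm contribution.

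## Appendix A: Input parameters

**Table 3.** Inputs from [19], with $f_{B_s}$ from [20].

| Parameter | Value |
|---|---|
| $M_{B_s}$, $M_\varphi$ | 5.3669, 1.0195 GeV |
| $M_{B^+}$, $M_{K^+}$ | 5.2794, 0.4937 GeV |
| $m_\tau$, $m_\mu$ | 1.7769, 0.10566 GeV |
| $\tau_{B^+}$, $\tau_H$, $\tau_L$ | 1.638, 1.622, 1.429 ps |
| $f_{B_s}$ | 0.2303 GeV |
| $M_\psi$, $\Gamma_\psi$ | 3.6861 GeV, 293 keV |
| $\mathcal B(\psi(2S)\to e^+e^-)$ | $(7.94\pm0.22)\times10^{-3}$ |
| $\mathcal B(B^+\to K^+\psi(2S))$ | $(6.24\pm0.21)\times10^{-4}$ |
| $\mathcal B(B_s\to\varphi\psi(2S))$ | $(5.3\pm0.4)\times10^{-4}$ |

## Appendix B: Form factors for $B_s\to\varphi$ transition

Define

$$z(s,t_0)=\frac{\sqrt{t_+-s}-\sqrt{t_+-t_0}}{\sqrt{t_+-s}+\sqrt{t_+-t_0}},\qquad t_+=(M_B+M_M)^2. \tag{B1}$$

The lattice form factors [21] have the form $(a_0+a_1z)/[1-s/(M_{B_s}+\Delta m)^2]$ with $t_0=12$ GeV². They treat the $\varphi$ as stable, and our errors do not include that approximation.

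| | $V$ | $A_0$ | $A_1$ | $A_{12}$ |
|---|---|---|---|---|
| $a_0$ | 0.4525 | 0.5294 | 0.2828 | 0.2066 |
| $a_1$ | −2.399 | −1.592 | 0.1238 | 0.4763 |
| $\Delta m$ (MeV) | 45 | 0 | 440 | 440 |

The first $\varphi$ bin of Table 1 follows from Simpson's rule. The second follows from the two-point Gauss rule with weight $\sqrt{s_{\max}-s}$. The required values, for $\cos\psi=1$, are:

| $s$ (GeV²) | 15 | 16 | 17 | 17.34 | 18.35 |
|---|---|---|---|---|---|
| $a$ (GeV⁻²) | 12.11 | 11.32 | 9.86 | 9.14 | 5.77 |
| $t$ (GeV⁻²) | 2.73 | 2.03 | 1.26 | 0.99 | 0.25 |

## Appendix C: Form factors for $B^+\to K^+$ transition

We use the lattice results [22], with $t_0=0$ and $s$ in GeV²:

$$f_0=\frac{1.304\,(0.2545+0.210z+0.02z^2)}{1-s/5.7295^2}, \tag{C1}$$

$$f_+=\frac{1.304\,[0.2545-0.71(z-z^3/3)+0.32(z^2+2z^3/3)]}{1-s/5.4158^2}. \tag{C2}$$

The $K^+$ entries of Table 1 follow from the midpoint values below, with curvature corrections of about 1% or less.

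| $s$ (GeV²) | 15.5 | 16.5 | 17.5 | 18.5 | 19.5 | 20.5 | 21.5 |
|---|---|---|---|---|---|---|---|
| $a$ (GeV⁻²) | 3.63 | 3.30 | 2.92 | 2.47 | 1.95 | 1.37 | 0.74 |
| $t$ (GeV⁻²) | 6.04 | 5.99 | 5.89 | 5.72 | 5.43 | 4.97 | 4.16 |

As a check, over the full tau range $\int r_\tau a\,ds=15.5$ and $J^\tau=30.7$. Their ratio agrees with the ratio $0.31/0.62$ of the $C_9^2$ and $C_{10}^2$ coefficients in [7].
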